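\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\kriz}{K\v{r}\'{i}\v{z}}
\newcommand{\Tw}{\mathsf{T}^{\mathsf w}}
\newcommand{\Ts}{\mathsf{T}^{\mathsf s}}
\newcommand{\Sq}{\mathsf{S}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\title[Sequences and trees with gap condition]{Maximal order types\\for sequences and trees with gap condition}
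\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uftring determined the maximal order types of finite sequences of ordinals under the weak and the strong gap condition. These sequences are the trees of branching degree one in \kriz's theorem on trees with ordinal labels.

We determine both maximal order types for every branching degree, every ordinal~$\alpha$ of edge labels, and every well partial order of vertex labels. From degree two on, the values are given by collapsing functions, and their form depends on whether~$\alpha$ is a successor or a limit. For example, the finite trees with natural numbers as edge labels have maximal order type~$\psi_0(\Omega_\omega^\omega)$ under the weak gap condition.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{well partial order} (wpo) is a partial order in which every infinite sequence $x_0,x_1,\dots$ has indices $i<j$ with $x_i\leq x_j$. A map~$f$ between partial orders is a \emph{quasi-embedding} if $f(x)\leq f(y)$ implies $x\leq y$. De Jongh and Parikh showed that there is a largest ordinal that quasi-embeds into a given wpo~$X$ (cf.~\cite{deJonghParikh}). This is the \emph{maximal order type}~$o(X)$.

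Friedman strengthened Kruskal's tree theorem by imposing a \emph{gap condition} on embeddings between trees with finitely many labels (cf.~\cite{SimpsonGap}). The restriction to sequences was analyzed by Sch\"utte and Simpson (cf.~\cite{SchuetteSimpson}, see also~\cite{RMW}). For arbitrary ordinal labels, Gordeev treated sequences (cf.~\cite{Gordeev89}) and \kriz{} treated trees (cf.~\cite{Kriz}, and~\cite{Gordeev90} for a variant). We use \kriz's form of the gap condition.

\begin{definition}[Weak gap condition]
Let $\alpha$ be an ordinal, $Q$ a wpo, and $1\leq k\leq\omega$. The set $\Tw_{\alpha,k}(Q)$ consists of the finite rooted trees with edge labels in~$\alpha$ and vertex labels in~$Q$ in which each vertex has at most~$k$ children. We put $s\leq t$ if there is an \emph{embedding}, i.e., an injective and infimum preserving map~$f$ from the vertices of~$s$ to those of~$t$ such that
\begin{enumerate}[label=\roman*)]
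\item the label of each vertex~$v$ is less than or equal to that of~$f(v)$,
\item if an edge from $u$ to $v$ has label~$\beta$, then all edges between $f(u)$ and $f(v)$ have labels~$\geq\beta$.
\end{enumerate}
\end{definition}

\begin{definition}[Strong gap condition]
The set $\Ts_{\alpha,k}(Q)$ consists of the \emph{planted trees} $(\beta,s)$ with $\beta<\alpha$ and $s\in\Tw_{\alpha,k}(Q)$. We regard the \emph{root label}~$\beta$ as the label of an additional \emph{root edge} that leads to the root of~$s$. We put $(\beta,s)\leq(\gamma,t)$ if there is an embedding of $s$ into~$t$ such that all edges on the way to the image of the root of~$s$, including the root edge, have labels~$\geq\beta$.
\end{definition}

One may take the trees to be unordered. One may also order the children of each vertex and require embeddings to preserve the order from left to right. Our results hold in both readings.

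For $k=1$ and $Q=1$, a tree is just the sequence of its edge labels. In this case we obtain the orders $\Sq^{\mathsf w}_\alpha=\Sq^{\mathsf g}_\alpha$ and, up to the empty sequence, $\Sq^{\mathsf s}_\alpha$ from~\cite{Uftring}. The main theorem of that article gives their maximal order types for all~$\alpha$. We remove both restrictions, $k=1$ and $Q=1$.

To state the result, we need two families of functions. As usual, $\varphi_\gamma$ denotes the Veblen functions, and $-\beta+\alpha$ is the ordinal~$\delta$ with $\beta+\delta=\alpha$. For $x\geq1$ we put
\begin{equation*}
\bphi_\gamma(x):=\begin{cases}\omega^{\omega^{x'}}&\text{if }\gamma=0,\\ \varphi_\gamma(x')&\text{if }\gamma>0,\end{cases}
\qquad
x':=\begin{cases}x+1&\text{if $x=y+n$, $\varphi_\gamma(y)=y$, $n<\omega$,}\\ x-1&\text{if $x<\omega$ and $\gamma<\varphi_\gamma(0)$,}\\ x&\text{otherwise.}\end{cases}
\end{equation*}
The second family is a common variant of Buchholz's functions (cf.~\cite{Buchholz}), in which the ordinals up to some~$\lambda$ serve as constants.

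\begin{definition}[Collapsing functions]\label{def:psi}
Let $1\leq\alpha\leq\lambda$, and let $\aleph_\nu$ be the cardinality of $\max(\lambda,\omega)$. Put $\Omega_0:=\lambda+1$, $\Omega_\beta:=\aleph_{\nu+\beta}$ for $1\leq\beta\leq\alpha$, and $\Omega:=\Omega_\alpha$. For $\beta<\alpha$, let $C_\beta(a)$ be the least set that
\begin{enumerate}[label=\roman*)]
\item contains all ordinals below $\Omega_\beta$ and all $\Omega_\gamma$ with $\gamma\leq\alpha$,
\item is closed under addition and under $x\mapsto\omega^x$,
\item contains $\psi_\gamma(b)$ whenever $\gamma<\alpha$, $b\in C_\beta(a)$, $b<a$, and $b\in C_\gamma(b)$.
\end{enumerate}
Here $\psi_\beta(a)$ is the least ordinal outside of $C_\beta(a)$. Given $2\leq k\leq\omega$ and $1\leq q\leq\lambda$, we set $\Psi_\alpha(\lambda):=\psi_0(\Lambda)$, where
\begin{equation*}
\Xi:=\begin{cases}\Omega^2\cdot(-1+q)&\text{if }k=2,\\ \Omega^k\cdot q&\text{if }k\geq3,\end{cases}
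\quad
\Lambda:=\begin{cases}\Omega\cdot(1+\Xi)&\text{if $\alpha$ is a limit,}\\ \omega^\Xi&\text{if $\alpha=\delta+1$, $\Xi>0$,}\\ \varepsilon_{\Omega_\delta+1}&\text{if $\alpha=\delta+1>1$, $\Xi=0$,}\\ 0&\text{if $\alpha=1$, $\Xi=0$.}\end{cases}
\end{equation*}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\alpha\geq1$ be any ordinal and let $Q$ be any nonempty wpo. Write $q:=o(Q)$.
\begin{enumerate}[label=\alph*)]
\item We have $o(\Tw_{\alpha,1}(Q))=G_q(\alpha)$ and $o(\Ts_{\alpha,1}(Q))=H_q(\alpha)$. Here $G_q(0):=q$ and $H_q(0):=1$, while for $\alpha=\omega^\gamma+\delta$ with $\delta<\omega^{\gamma+1}$ we put
\begin{equation*}
G_q(\alpha):=\bphi_\gamma(G_q(\delta)),\qquad H_q(\alpha):=G_q(\alpha)^{\omega^\gamma}\cdot H_q(\delta).
\end{equation*}
\item For $2\leq k\leq\omega$, we have
\begin{equation*}
o(\Tw_{\alpha,k}(Q))=\Psi_\alpha(\max(\alpha,q)),\qquad o(\Ts_{\alpha,k}(Q))=\sigma_\alpha.
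\end{equation*}
Here $\sigma_0:=\max(\alpha,q)$ and $\sigma_{\beta+1}:=\Psi_{-\beta+\alpha}(\sigma_\beta)$, with suprema at limits.
\end{enumerate}
\end{theorem}

The functions $G_1$ and $H_1$ are the functions $G$ and $H$ of~\cite{Uftring}. For $\lambda<\varepsilon_0$, the constants in Definition~\ref{def:psi} have no effect. Some values of $o(\Tw_{\alpha,k}(1))$ are as follows:
\begin{equation*}
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|cccc}
\alpha&k=1&k=2&3\leq k<\omega&k=\omega\\\hline
1&\omega&\varepsilon_0&\psi_0(\Omega_1^{\Omega_1^{k-1}})&\psi_0(\Omega_1^{\Omega_1^\omega})\\
2&\omega^{\omega^\omega}&\psi_0(\varepsilon_{\Omega_1+1})&\psi_0(\Omega_2^{\Omega_2^{k-1}})&\psi_0(\Omega_2^{\Omega_2^\omega})\\
\omega&\varepsilon_0&\psi_0(\Omega_\omega)&\psi_0(\Omega_\omega^{k+1})&\psi_0(\Omega_\omega^\omega)\\
\omega+1&\varepsilon_\omega&\psi_0(\varepsilon_{\Omega_\omega+1})&\psi_0(\Omega_{\omega+1}^{\Omega_{\omega+1}^{k-1}})&\psi_0(\Omega_{\omega+1}^{\Omega_{\omega+1}^\omega})
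\end{array}
\end{equation*}
Note that $\Xi$ enters as an exponent at successors, but only as a factor at limits.

For $\alpha=1$ the gap condition is void, and we are in the setting of de Jongh and Parikh, Schmidt, and Rathjen and Weiermann (cf.~\cite{deJonghParikh,Schmidt,RW93,SMW}). Van der Meeren, Rathjen, and Weiermann found a suborder of Friedman's trees with two labels whose type is the Bachmann--Howard ordinal, and they proposed to classify the full gap orders (cf.~\cite{MRW}). Friedman's original embeddings preserve labels exactly, and we make no claim about that variant. Words with letters from a wpo and finitely many priorities are studied in~\cite{HSS}. Tree orders that do not preserve infima are treated in~\cite{ChopraPakhomov,Smirnov}. We do not revisit the trees with ascending labels that also appear in~\cite{Uftring}.

Our upper bounds use the method of simplifying types (cf.~\cite{Hasegawa,FreundReification,Uftring}). The main new ingredients are the treatment of transfinitely many labels in Lemma~\ref{lem:trees} and Proposition~\ref{prop:descent}, and codes for ordinal terms that need no additional branching or labels. The idea of reading collapsing terms as trees with gap condition goes back to Friedman (cf.~\cite{SimpsonGap}). Part~a) of the theorem is proved in Section~\ref{sec:sequences} and part~b) in Section~\ref{sec:trees}. We work in $\mathsf{ZFC}$.

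\section{Basic properties of order types and collapsing functions}

\subsection{Order types}

We write $X+Y$, $X\times Y$, and $X^*$ for the disjoint union, the product, and Higman's order on finite sequences. The natural sum and product of ordinals are $\oplus$ and~$\otimes$. For $x\in X$ let $L_X(x):=\{y\in X\mid x\nleq y\}$. The following results from~\cite{deJonghParikh,Schmidt} will be used without further mention.

\begin{theorem}
A partial order $X$ is a wpo if all $L_X(x)$ are, and in this case $o(X)=\sup_{x\in X}(o(L_X(x))+1)$. If $X$ quasi-embeds into a wpo~$Y$, then $X$ is a wpo with $o(X)\leq o(Y)$. For wpos $X$ and~$Y$, the orders $X+Y$, $X\times Y$, and $X^*$ are wpos with $o(X+Y)=o(X)\oplus o(Y)$ and $o(X\times Y)=o(X)\otimes o(Y)$. If $X$ is nonempty, then $o(X^*)=\bphi_0(o(X))$.
\end{theorem}

In particular, each of our upper bounds also shows that the order in question is a wpo.

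\subsection{Ordinal terms}

Fix $\alpha$ and $\lambda$ as in Definition~\ref{def:psi}. The facts in this part are standard (cf.~\cite{Buchholz}). We include the arguments because our parameters are arbitrary.

\begin{lemma}\label{lem:psi}
The ordinal $\psi_\beta(a)$ is an $\varepsilon$-number strictly between $\Omega_\beta$ and $\Omega_{\beta+1}$, and we have $C_\beta(a)\cap\Omega_{\beta+1}=\psi_\beta(a)$. From $b<a$ we get $\psi_\beta(b)\leq\psi_\beta(a)$. This inequality is strict if $b\in C_\beta(b)$.
\end{lemma}

\begin{proof}
The set $C_\beta(a)$ has fewer than $\Omega_{\beta+1}$ elements and grows with~$a$. By its closure properties, the least ordinal outside of it is an $\varepsilon$-number above~$\Omega_\beta$. Induction on the generation of $x\in C_\beta(a)\cap\Omega_{\beta+1}$ yields $x<\psi_\beta(a)$. Indeed, for $x=\psi_\beta(b)$ with $b<a$ we have $x\leq\psi_\beta(a)$, and $x\in C_\beta(a)$ excludes equality. The last claim follows from clause~iii).
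\end{proof}

We call $\psi_\gamma(b)$ \emph{normal} if $b\in C_\gamma(b)$. A normal value determines $\gamma$ and~$b$. Let $E(x)$ be the finite set of $\varepsilon$-numbers above~$\lambda$ in the hereditary Cantor normal form of~$x$. Sums and powers of~$\omega$ create no new $\varepsilon$-numbers. Hence, we have
\begin{equation}\label{eq:E}
x\in C_\beta(a)\iff E(x)\subseteq C_\beta(a).
\end{equation}
For the same reason, a normal $\psi_\gamma(b)$ with $\gamma\geq\beta$ lies in $C_\beta(a)$ if and only if $b\in C_\beta(a)$ and $b<a$. By~\eqref{eq:E}, each of the following ordinals lies in $C_\beta(a)$ precisely if its arguments do: $\omega^x$, $x\oplus y$, $x\otimes y$ for $x,y>0$, and $\Omega_\gamma\cdot x+y$ for $\gamma>0$ and $y<\Omega_\gamma$. We use such consequences of~\eqref{eq:E} freely.

Each element of $\OO:=\bigcup_aC_0(a)$ has a unique finite \emph{term}, built from constants~$\leq\lambda$ and cardinals~$\Omega_\gamma$ by Cantor normal forms and normal $\psi$-values. Its \emph{length} is the number of symbols, where $0$ is the empty sum. For $x\in\OO$, let $\Arg_\beta(x)$ be the set of all~$b$ such that some $\psi_\gamma(b)$ with $\gamma\geq\beta$ occurs in the term of~$x$ outside of all $\psi_\iota$ with $\iota<\beta$. Induction on terms gives
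\begin{equation}\label{eq:Arg}
x\in C_\beta(a)\iff\Arg_\beta(x)\subseteq a.
\end{equation}

\begin{lemma}\label{lem:initial}
Let $b\in\OO\cap C_\beta(b)$, and let $b_0$ be the sum of an initial segment of the Cantor normal form of~$b$. Then $b_0\in C_\beta(b_0)$.
\end{lemma}

\begin{proof}
Any $d\in\Arg_\beta(b_0)$ lies below~$b$. If $d\geq b_0$, then the normal form of~$d$ begins with that of~$b_0$, so that $E(b_0)\subseteq E(d)$. This is impossible, because $d$ is a proper subterm of an element of~$E(b_0)$.
\end{proof}

\subsection{Collapsing inequalities}

For $x\in\OO$ and $\beta<\alpha$ we put
\begin{equation*}
h_\beta(x):=\max(\Arg_\beta(x)\cup\{0\})+\omega^x,\qquad\vartheta_\beta(x):=\psi_\beta(h_\beta(x)).
\end{equation*}

\begin{lemma}\label{lem:theta}
Let $x\in\OO$ and $\iota\leq\beta<\alpha$.
\begin{enumerate}[label=\alph*)]
\item The value $\vartheta_\beta(x)$ is normal. It lies in $C_\iota(c)$ if and only if $x\in C_\iota(c)$ and $h_\beta(x)<c$.
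\item If $x\in C_\iota(c)$, where $c$ is a positive multiple of $\omega^y$ and $x<y$, then $h_\beta(x)<c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $g\in\Arg_\beta(x)$ satisfies $\{g\}\cup\Arg_\iota(g)\subseteq\Arg_\iota(x)$. Therefore, we have $\Arg_\iota(h_\beta(x))=\Arg_\iota(x)$, and a) follows from~\eqref{eq:Arg}. In b), the maximum in the definition of $h_\beta(x)$ is below~$c$. It stays below~$c$ when we add~$\omega^x$.
\end{proof}

For $P\subseteq\OO$, we write $x\ll_Py$ if $x<y$ and every set $C_\iota(c)$ that includes $P\cup\{y\}$ contains~$x$. Relations of this kind are a standard tool of ordinal analysis (cf.~\cite{BuchholzSchuette}).

\begin{lemma}\label{lem:hull}
Let $\xi\in\OO$, $\beta<\alpha$, and $P\subseteq\OO\cap\Omega_\beta$. Let $\HH$ be the intersection of $\OO$, of $C_\beta(h_\beta(\xi))$, and of all $C_\iota(c)$ with $\iota\leq\beta$ that include $P\cup\{\vartheta_\beta(\xi)\}$.
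\begin{enumerate}[label=\alph*)]
\item We have $P\cup\{\xi\}\subseteq\HH$.
\item If $x\in\HH$, $x<\xi$, and $\beta\leq\delta<\alpha$, then $\vartheta_\delta(x)\in\HH$.
\item If $x\in\HH\cap\Omega_{\beta+1}$, then $x\ll_P\vartheta_\beta(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:theta}~a), each $C_\iota(c)$ in the intersection contains~$\xi$ and has $c\geq h_\beta(\xi)$. This yields~a). It also yields~b), since $h_\delta(x)<h_\beta(\xi)$ holds by Lemma~\ref{lem:theta}~b). In~c), we get $x<\vartheta_\beta(\xi)$ from Lemma~\ref{lem:psi}. The sets $C_\iota(c)$ with $\iota\leq\beta$ are covered by the definition of~$\HH$, and the others include~$\Omega_{\beta+1}$.
\end{proof}

\section{Maximal order types for sequences}\label{sec:sequences}

In this section, we abbreviate $\Sq_\alpha(Q):=\Tw_{\alpha,1}(Q)$ and call its elements \emph{paths}. In particular, $\Sq_0(Q)\cong Q$. We write $\beta+r$ for the path that results from~$r$ if $\beta$ is added from the left to each edge label. The \emph{$\beta$-blocks} of a path are the components that remain when all edges with labels below~$\beta$ are deleted. For $R\subseteq\Sq_\delta(Q)$, let $\Sq_\beta[R]\subseteq\Sq_{\beta+\delta}(Q)$ consist of the paths whose $\beta$-blocks all have the form $\beta+r$ with $r\in R$. We have
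\begin{equation*}
\Sq_{\beta+\delta}(Q)=\Sq_\beta[\Sq_\delta(Q)],\qquad\Sq_{\beta+\gamma}[R]=\Sq_\beta[\Sq_\gamma[R]].
\end{equation*}
We add a least element~$\emptyset$ to the planted paths. This does not change an infinite order type.

\begin{lemma}\label{lem:paths}
Let $R\subseteq\Sq_\delta(Q)$.
\begin{enumerate}[label=\alph*)]
\item There is a quasi-embedding $\Sq_\beta[R]\to\Sq_\beta(R)$.
\item For $r\in R$, the path $\beta+r$ lies below no element of $\Sq_\beta[L_R(r)]$.
\item If $R$ is closed under subpaths, then the planted paths $(\iota,s)$ with $\iota<\delta$ and $s\in R$, together with~$\emptyset$, quasi-embed into $(\delta\times R)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), contract each block $\beta+r$ to a vertex with label~$r$. This reflects the order, since the image of an edge with label below~$\beta$ may pass through any block. For b), note that an embedding sends $\beta+r$ into a single block.

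For c), write the planted path as $\iota_0s_0\dots\iota_ns_n$, where $\iota_0>\dots>\iota_n$ are edge labels and $s_i$ is a path with edge labels~$\geq\iota_i$. Map it to the sequence of the pairs $(\iota_i,s_i)$. All edges up to the end of~$s_i$ have labels~$\geq\iota_i$. Therefore, a Higman inequality between two such sequences combines into an embedding of the planted paths.
\end{proof}

\subsection{Upper bounds}

For $\gamma>0$, inspection of the definition shows that
\begin{equation}\label{eq:bphi}
\text{$\bphi_\gamma(x)$ is the least value of $\varphi_\gamma$ above $\gamma$, $x$, and all $\bphi_\gamma(y)$ with $0<y<x$.}
\end{equation}

\begin{proposition}\label{prop:sequences_upper}
For any nonempty wpo~$Q$ with $o(Q)=q$, we have $o(\Sq_\alpha(Q))\leq G_q(\alpha)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:paths}~a), it suffices to treat $\alpha=\omega^\gamma$. We use induction on~$\gamma$ and side induction on~$q$. For $\gamma=0$, the paths are the nonempty sequences in~$Q^*$. Let $\gamma>0$. Then $\sigma:=\bphi_\gamma(q)$ is an $\varepsilon$-number above $\alpha$ and~$q$, and it is closed under $\bphi_\iota$ for $\iota<\gamma$.

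For $w\in Q^*$, let $R_w\subseteq\Sq_\alpha(Q)$ consist of the paths whose sequence of vertex labels lies in $L_{Q^*}(w)$. We show $o(R_w)<\sigma$ by induction on the length of~$w$. If $w$ is empty, then so is~$R_w$. For $w=\langle p\rangle*w'$, put $R:=\Sq_\alpha(L_Q(p))$. The side induction hypothesis gives $o(R)<\sigma$. Split a path in $R_w\setminus R$ at its first vertex with a label~$\geq p$. Read away from this vertex, the two sides are planted paths over $R$ and over~$R_{w'}$, or they are empty. By Lemma~\ref{lem:paths}~c), we obtain a quasi-embedding
\begin{equation*}
R_w\to R+(\alpha\times R)^*\times Q\times(\alpha\times R_{w'})^*,
\end{equation*}
and the order on the right has type below~$\sigma$.

Now consider a path~$t$. Let $w$ be its sequence of vertex labels and let $\beta<\alpha$ bound its edge labels. In view of $\beta+\alpha=\alpha$, we have $L_{\Sq_\alpha(Q)}(t)\subseteq\Sq_\beta[R_w]$. The ordinal~$\beta$ is a finite sum of powers $\omega^\iota$ with $\iota<\gamma$. Thus, Lemma~\ref{lem:paths}~a) and the main induction hypothesis yield $o(\Sq_\beta[R_w])<\sigma$.
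\end{proof}

\subsection{Lower bounds}

We show directly that the order types are fixed points of the smaller Veblen functions. A similar argument is used for widths in~\cite{Smirnov}.

\begin{lemma}\label{lem:sequences_lower}
Let $R\subseteq\Sq_\delta(Q)$ with $x:=o(R)>0$.
\begin{enumerate}[label=\alph*)]
\item We have $o(\Sq_1[R])\geq\omega^{\omega^{-1+x}}$.
\item For $\gamma>0$, the ordinal $o(\Sq_{\omega^\gamma}[R])$ is a value of $\varphi_\gamma$ and at least $\varphi_\gamma(-1+x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We use induction on~$x$. The order is infinite, which settles $x=1$. Let $r\in R$ be such that $R':=L_R(r)$ is nonempty. Given $w_1,\dots,w_n\in\Sq_1[R']$, join the paths $w_1,1+r,w_2,\dots,1+r,w_n$ by edges with label~$0$. An embedding between two such paths with the same~$n$ maps each copy of $1+r$ onto a copy of $1+r$, by Lemma~\ref{lem:paths}~b). So we have a quasi-embedding $(\Sq_1[R'])^n\to\Sq_1[R]$ for each~$n$. This gives $o(\Sq_1[R])\geq\omega^{\omega^{-1+o(R')+1}}$. Now take the supremum over~$r$.

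b) We use induction on~$\gamma$, for all $\delta$ and~$R$. The ordinal $y:=o(\Sq_{\omega^\gamma}[R])$ is infinite. For $\iota<\gamma$ we have $\Sq_{\omega^\gamma}[R]=\Sq_{\omega^\iota}[\Sq_{\omega^\gamma}[R]]$. By a) or the induction hypothesis, this yields $y\geq\varphi_\iota(y)$. Hence, $y$ is a value of~$\varphi_\gamma$. By Lemma~\ref{lem:paths}~b), it exceeds $o(\Sq_{\omega^\gamma}[L_R(r)])$ for each $r\in R$. The bound follows by side induction on~$x$.
\end{proof}

\begin{proposition}\label{prop:sequences_weak}
For any nonempty wpo~$Q$ with $o(Q)=q$, we have $o(\Sq_\alpha(Q))=G_q(\alpha)$.
\end{proposition}

\begin{proof}
The cases $\alpha\leq1$ are known. For $\alpha>0$, the paths with one vertex have type~$q$ and those with two vertices have type at least~$\alpha$. No longer path lies below any of them. Thus, $o(\Sq_\alpha(Q))$ exceeds $q$ and~$\alpha$. If $\alpha=\omega^\gamma>1$, it is also a value of~$\varphi_\gamma$ that exceeds $o(\Sq_\alpha(L_Q(p)))$ for all $p\in Q$. In this case, the claim follows from~\eqref{eq:bphi} by induction on~$q$.

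Finally, let $\alpha=\omega^\gamma+\delta$ with $0<\delta<\omega^{\gamma+1}$. Inductively, $\Sq_\delta(Q)$ has type $x:=G_q(\delta)$. This is a value of $\bphi_\iota$ for some $\iota\leq\gamma$. Such a value is a limit ordinal and no fixed point of~$\varphi_\iota$, hence no fixed point of~$\varphi_\gamma$. So $x'=x$ holds in the definition of $\bphi_\gamma(x)$, and we can apply Lemma~\ref{lem:sequences_lower} to $R=\Sq_\delta(Q)$.
\end{proof}

\subsection{The strong gap condition}

\begin{proof}[Proof of Theorem~\ref{thm:main}~a)]
It remains to treat planted paths. Let $P_\beta$ consist of~$\emptyset$ and the planted paths with root label below~$\beta$. Put $g_\iota:=G_q(-\iota+\alpha)$ and $\pi_\beta:=\prod_{\iota<\beta}g_\iota$, so that $\pi_\alpha=H_q(\alpha)$. By Proposition~\ref{prop:sequences_weak}, the paths with edge labels~$\geq\iota$ have type~$g_\iota$. The $g_\iota$ with $\iota<\alpha$ are weakly decreasing and have the form~$\omega^{\omega^y}$. This yields $\pi_\iota\otimes g_\iota=\pi_{\iota+1}$. We show $o(P_\beta)=\pi_\beta$ by induction on $\beta\leq\alpha$, where $\beta=0$ is trivial.

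For $\iota<\beta$, each element of $P_\beta$ is a unique concatenation~$up$ of a planted path~$u$ with labels~$\geq\iota$, possibly empty, and some $p\in P_\iota$. The map $up\mapsto(u,p)$ is a quasi-embedding.

Let $\beta=\iota+1$. Then the paths~$u$ form an order of type~$g_\iota$, whence $o(P_\beta)\leq\pi_\beta$. Conversely, let $u$ and $u'$ be nonempty. Then $up\leq u'p'$ implies $u\leq u'$. If $u=u'$, the embedding is the identity on~$u$, and we get $p\leq p'$. So the ordinal $\pi_\iota\cdot g_\iota$ quasi-embeds into~$P_\beta$.

Let $\beta$ be a limit. The lower bound is immediate. For the upper bound, consider $(\iota,t)\in P_\beta$. Since $-\iota+\alpha$ is infinite, $g_\iota$ is an $\varepsilon$-number above $-\iota+\alpha$. The paths~$s$ with labels~$\geq\iota$ and $t\nleq s$ have type below~$g_\iota$. If $(\iota,t)\nleq up$, then $u$ is empty or a planted path over such an~$s$. By Lemma~\ref{lem:paths}~c), these~$u$ have type below~$g_\iota$. Hence, $L_{P_\beta}((\iota,t))$ has type below $\pi_\iota\otimes g_\iota\leq\pi_\beta$.
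\end{proof}

\section{Types for trees with gap condition}\label{sec:types}

From now on, we fix $k\geq2$, a nonempty wpo~$Q$ with $q=o(Q)$, and ordinals $\alpha\geq1$ and $\lambda\geq\max(\alpha,q)$.

\begin{definition}
A \emph{type} is a finite sum of finite products of \emph{primes}. The primes are
\begin{enumerate}[label=\roman*)]
\item the wpos $Z$ with $o(Z)\leq\lambda$, called \emph{constants}, and the variables,
\item $A^*$ for a type $A$,
\item $\NN(Q',X)$ for a variable $X$ and a nonempty $Q'\subseteq Q$,
\item the \emph{tree types} $\GG^\mu_{\beta,\gamma}(B;X.A)$ for types $A,B$ and ordinals $\beta<\gamma\leq\alpha$ and $\beta\leq\mu\leq\gamma$. They bind the variable~$X$ in~$A$.
\end{enumerate}
We omit $\mu$ if $\mu=\gamma$. For $K=\GG_{\beta,\gamma}(B;X.A)$, we write $K^\mu:=\GG^\mu_{\beta,\gamma}(B;X.A)$. Products of types are multiplied out, and $\NN(\emptyset,X)$ stands for the empty sum~$\emptyset$.
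\end{definition}

Once its free variables are interpreted by partial orders, a type denotes a partial order of finite terms. We use the same letter for both. The elements that stand in a term at the positions of a free variable~$X$ are its \emph{$X$-atoms}. Sums, products, and $A^*$ have the usual meaning. The order $\NN(Q',X)\subseteq Q'\times X^*$ consists of the pairs whose sequence has length at most~$k$.

The elements of $K=\GG_{\beta,\gamma}(B;X.A)$ are generated inductively. They are the \emph{leaves} $y\in B$ and the \emph{nodes} $(\iota,a)$ with a \emph{label} $\iota\in[\beta,\gamma)$ and $a\in A$, where $X$ is interpreted by~$K$. The $X$-atoms of~$a$ are the \emph{children} of the node. The \emph{subtrees} of an element are the element itself and the subtrees of its children. The order is generated by the following clauses:
\begin{enumerate}[label=\roman*)]
\item leaves are compared as in $B$,
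\item a leaf lies below a node if it lies below one of its children,
\item $(\iota,a)\leq(\iota',a')$ holds if $\iota\leq\iota'$ and, in addition, $a\leq a'$ or $(\iota,a)$ lies below a child of $(\iota',a')$.
\end{enumerate}
The suborder $K^\mu$ consists of the leaves and the nodes with label below~$\mu$. Without leaves, this is the fixed point construction of~\cite[Section~2]{FreundKruskal}. As in that case, induction on terms shows that we get partial orders, because $a\leq a'$ forces each $X$-atom of~$a$ to lie below an $X$-atom of~$a'$. The ordered version of $\Ts_{\alpha,k}(Q)$ is $\GG_{0,\alpha}(\emptyset;X.\NN(Q,X))$.

An inequality $a\leq a'$ depends on atoms only through inequalities $z\leq z'$ between atoms~$z$ of~$a$ and $z'$ of~$a'$, and it depends on them positively. So a term increases if its atoms do. Moreover, let $a[f]$ result from~$a$ by applying a map~$f$ to the atoms. If $f(z)\leq f(z')$ implies $z\leq z'$ for all such $z$ and~$z'$, then
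\begin{equation}\label{eq:lift}
a[f]\leq a'[f]\quad\text{implies}\quad a\leq a'.
\end{equation}

With a variable $X$ we associate an \emph{auxiliary variable}~$X^-$. It is always interpreted by a suborder of~$X$. In the next definition, $X^-$-atoms count as $X$-atoms.

\begin{definition}
A type $A$ \emph{covers} a set $S$ of terms if there is a quasi-embedding $e\colon S\to A$ such that, for each free variable~$X$, all $X$-atoms of $e(s)$ are $X$-atoms of~$s$.
\end{definition}

For the following lemma, fix $K=\GG_{\beta,\gamma}(B;X.A)$ and $\delta\in[\beta,\gamma)$. Where they are free, $X$ is interpreted by~$K$ and a new variable~$Y$ by~$K^\delta$. We declare that the \emph{$Y$-atoms} of $s\in K$ are its outermost subtrees that lie in~$K^\delta$. Thus, an element of~$K^\delta$ is its own $Y$-atom, and any other element has the $Y$-atoms of its children.

\begin{lemma}\label{lem:trees}\mbox{}
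\begin{enumerate}[label=\alph*)]
\item If $y$ is a leaf and $B'$ covers $L_B(y)$, then $\GG_{\beta,\gamma}(B';X.A)$ covers $L_K(y)$.
\item Let $z=(\delta,a)$. Assume that $A'$ covers $L_A(a)$ and that $D$, in which $X$ is not free, covers the interpretation of~$X^-$. Then $\GG_{\delta,\gamma}(Y;X.A'[D/X^-])$ covers $L_K(z)$.
\item Let $u$ be a node with label $\nu\leq\delta$, and let $\beta<\delta$. If $D$ covers $L_K(u)$, then so does $\GG_{\beta,\delta}(K^\nu;Y.D+D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) All leaves of an element of $L_K(y)$ lie in $L_B(y)$. Replace them by their images in~$B'$. This reflects the order by induction and~\eqref{eq:lift}.

b) Let $e_A$ and $e_D$ be the given maps. For $s\in L_K(z)\cap K^\delta$, let $f(s)$ be the leaf $s\in Y$. Any other $s\in L_K(z)$ has the form $(\iota,b)$ with $\iota\geq\delta$. Then $b\in L_A(a)$, and all children of~$s$ lie in $L_K(z)$. We put $f(s):=(\iota,b')$, where $b'$ results from $e_A(b)$ by applying $f$ at the positions of~$X$ and $e_D$ at those of~$X^-$. The condition on atoms holds by induction.

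We show by induction that $f(s)\leq f(t)$ implies $s\leq t$. This is clear if $f(t)$ is a leaf. Otherwise, $s$ is a leaf of~$K$ or its label is at most that of~$t$. If $f(s)$ lies below a child $f(t')$ of $f(t)$, we get $s\leq t'$ and thus $s\leq t$. In the remaining case, the second components of $f(s)$ and $f(t)$ are comparable. Then the claim follows from~\eqref{eq:lift}, since $e_A$ and $e_D$ reflect the order.

c) Let $e\colon L_K(u)\to D$ be the given map. For $s=(\iota,b)$ with $\nu\leq\iota<\delta$, put $s^+:=(\delta,b)$. If $s$ lies in $L_K(u)$, then so does~$s^+$. Also, $L_K(u)$ contains the $Y$-atoms of its elements. Let $j_0$ and $j_1$ be the two inclusions of $D$ into $D+D$. On $L_K(u)\cap K^\delta$, we recursively define
\begin{equation*}
f(s):=\begin{cases}\text{the leaf }s&\text{if }s\in K^\nu,\\(\iota,j_0(e(s^+)[f]))&\text{if $s$ has a label }\iota\geq\nu.\end{cases}
\end{equation*}
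Here $f$ is applied to the $Y$-atoms of $e(s^+)$, which are proper subtrees of~$s$.

Again, we show by induction that $f(s)\leq f(t)$ implies $s\leq t$. We may assume that $f(t)$ is a node. Then $s$ is a leaf of~$K$ or its label is at most that of~$t$. If $f(s)$ lies below a child $f(t')$, we get $s\leq t'$. The nodes strictly between $t$ and~$t'$ have labels~$\geq\delta$, so that $s\leq t$ follows. Otherwise, \eqref{eq:lift} yields $s\leq s^+\leq t^+$. As the label of~$s$ is at most that of~$t$, this entails $s\leq t$.

Finally, we send any $s\in L_K(u)$ to $(\beta,j_1(e(s)[f]))$. The inclusion~$j_1$ is used only at the root. Hence, an inequality between two such trees compares the roots, and~\eqref{eq:lift} shows that we have a quasi-embedding. It creates no new atoms.
\end{proof}

For $k=2$, we need to treat tree types without branching separately. Part~b) adapts the passage from sequences to binary trees in~\cite{Uftring}.

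\begin{lemma}\label{lem:linear}
Let $K=\GG_{\delta,\alpha}(B;X.X\times B_1+B_0)$, where $X$ is not free in $B_0$ or~$B_1$.
\begin{enumerate}[label=\alph*)]
\item If $\alpha=\delta+1$ and $B=\emptyset$, then $B_1^*\times B_0$ covers~$K$.
\item In any case, $\GG_{\delta,\delta+1}(\emptyset;W.1+B+B_0+B_1+\alpha\times W\times W)$ covers~$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $K$ is a word $\iota_1v_1\dots\iota_nv_n$ with $v_n\in B+B_0$ and $v_i\in B_1$ for $i<n$. Here we put $\iota_n:=\delta$ if $v_n$ is a leaf. For a), forget the labels. For b), prefix the word with the element $v_0$ of~$1$. Split it recursively at the first minimal label. This yields a binary tree with leaves~$v_i$ and inner labels~$\iota_i$, in which the infimum of two leaves carries the least label between them.

An inequality between two such trees sends leaves to leaves of the same summand and preserves their order and their infima. So it fixes~$v_0$, and each $\iota_i$ is a lower bound for all labels between the images of $v_{i-1}$ and~$v_i$. This gives the inequality in~$K$.
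\end{proof}

\section{Maximal order types for trees}\label{sec:trees}

Choosing an order on the children defines a quasi-embedding from unordered into ordered trees. We therefore prove the upper bounds for ordered trees and the lower bounds for unordered ones.

\subsection{Upper bounds}

Each variable $X$ is now given a \emph{level} $\gamma\in[1,\alpha]$ and the weight $|X|:=\Omega_\gamma$. The variable $X^-$ has the same level. Its weight may be any ordinal in~$\OO$ below~$|X|$.

\begin{definition}\label{def:admissible}
We simultaneously define admissible types, polynomials, and their \emph{weights}. Constants and variables are admissible, and so are sums, products, and $A^*$ when formed from admissible types. Sums and products are weighted using $\oplus$ and~$\otimes$, and we put
\begin{equation*}
|Z|:=\omega^{o(Z)},\qquad|A^*|:=\omega^{\omega^{|A|+1}},\qquad|\NN(Q',X)|:=\Omega^k\cdot o(Q').
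\end{equation*}
Let $X$ have level~$\alpha$, and let $\beta<\alpha$. A \emph{$\beta$-polynomial} in~$X$ is a sum of at most one $\NN(Q',X)$ and of types $X^j\times B$, where $B$ is admissible, $X$ is not free in~$B$, and $|B|<\Omega_{\beta+1}$. For $k=2$ we demand $j\leq1$. A polynomial is \emph{degenerate} if $k=2$ and there is no summand $\NN(Q',X)$. For nondegenerate~$A$, let $\|A\|:=|A|$ if $k\geq3$ and $\|A\|:=-\Omega^2+|A|$ if $k=2$.

Consider $U=\GG^\mu_{\beta,\gamma}(B;X.A)$, where $X$ has level~$\gamma$, all free variables of~$U$ have levels~$\leq\beta$, and $B$ is admissible with $|B|<\Omega_{\beta+1}$. Put $\eta:=((\alpha+1)\otimes|B|)\oplus\mu$. Then $U$ is admissible, with weight $|U|:=\vartheta_\beta(\xi_U)$, in the following cases:
\begin{enumerate}[label=\roman*)]
\item $\gamma<\alpha$ and $A$ is admissible. Here $\xi_U:=\Omega_\gamma\cdot(|A|+1)+\eta$.
\item $\gamma=\alpha=\beta+1=\mu$, $B=\emptyset$, and $A$ is a nondegenerate $\beta$-polynomial in~$X$. Here $\xi_U:=\|A\|$.
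\item $\gamma=\alpha$ is a limit and $A$ is a nondegenerate $\beta$-polynomial in~$X$. Here $\xi_U:=\psi_{\beta+1}(\Omega\cdot(1+\|A\|))+\eta$.
\end{enumerate}
\end{definition}

The $\psi$-value in iii) is normal, since $E(|A|)\subseteq\Omega_{\beta+1}\cup\{\Omega\}$. So all weights lie in~$\OO$. Apart from auxiliary variables, all admissible primes have powers of~$\omega$ as weights. The ordinal $\eta$ lies below $\Omega_{\beta+1}$ and increases strictly with $(|B|,\mu)$ in the lexicographic order.

Suppose that we replace a free variable by an admissible type of the same weight whose free variables have no larger level. Then admissibility and all weights are preserved.

\begin{proposition}\label{prop:descent}
Let $U$ be an admissible type or a polynomial, without auxiliary variables, and let $u\in U$. For each free variable~$X$, assume that the interpretation of~$X^-$ includes $L_X(z)$ for all $X$-atoms~$z$ of~$u$. Let $P$ be the set of the weights of these~$X^-$. Then $L_U(u)$ is covered by a type~$U'$ with
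\begin{equation*}
|U'|\ll_P|U|,
\end{equation*}
whose free variables are among these $X$ and~$X^-$. If $U$ is admissible, then so is~$U'$. If $U$ is a $\beta$-polynomial in~$X$ and $|X^-|<\Omega_{\delta+1}$ with $\beta\leq\delta<\alpha$, then $U'$ is a $\delta$-polynomial in~$X$.
\end{proposition}

\begin{proof}
We use induction on the build-up of~$U$, simultaneously for all interpretations and all $u$ and~$P$.

For a constant~$Z$ we take $L_Z(u)$, and for a variable~$X$ we take~$X^-$. For $U=B^*$ and $u=\langle b_1,\dots,b_n\rangle$, let $B_i$ be the type that the induction hypothesis provides for~$b_i$. Matching $b_1,b_2,\dots$ greedily shows that $L_U(u)$ is covered by
\begin{equation*}
\textstyle\sum_{j<n}B_1^*\times B\times B_2^*\times\dots\times B\times B_{j+1}^*.
\end{equation*}
The weight decreases, since $|U|$ is closed under $\oplus$ and~$\otimes$. For $U=\NN(Q',X)$ and $u=(p,\langle z_1,\dots,z_n\rangle)$, the same argument leads to
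\begin{equation*}
\textstyle\NN(L_{Q'}(p),X)+\sum_{j<n}X^j\times Q'\times((X^-)^*)^{j+1}.
\end{equation*}
Because of $j<k$, the last sum has weight below~$\Omega^k$, and again the weight decreases. For a product of admissible primes, we take the sum of all products in which one factor is replaced according to the induction hypothesis. The weight decreases, since $|U|$ is a power of~$\omega$. In a sum, we replace the summand that contains~$u$. In all these cases, \eqref{eq:E} yields $|U'|\ll_P|U|$, and the claim on polynomials is visible from the formulas.

It remains to consider $U=K^\mu$ with $K=\GG_{\beta,\gamma}(B;X.A)$. The condition on levels gives $P\subseteq\Omega_\beta$. Let $\HH$ be the set from Lemma~\ref{lem:hull} for $\xi:=\xi_U$. It suffices to cover $L_K(u)$ by an admissible type with weight in $\HH\cap\Omega_{\beta+1}$. From $\xi\in\HH$ we get $|A|,|B|\in\HH$.

\emph{Leaves.} For a leaf $y$ of~$u$, the induction hypothesis provides a type~$B'$ that covers $L_B(y)$. By Lemma~\ref{lem:trees}~a), $D_y:=\GG_{\beta,\gamma}(B';X.A)$ covers $L_K(y)$. In cases i) and~iii), passing from $U$ to~$D_y$, or to $K^\nu$ with $\nu<\mu$, decreases~$\eta$ and leaves the rest of~$\xi$ unchanged. Thus, Lemma~\ref{lem:hull}~b) gives
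\begin{equation}\label{eq:leaves}
|D_y|,\,|K^\nu|\in\HH\cap\Omega_{\beta+1}.
\end{equation}
These types will not occur in case~ii). If $u$ is a leaf, we are done. So let $u$ be a node with label $\nu<\mu$.

\emph{Nodes.} Choose $\delta\in[\beta,\gamma)$ that bounds the labels of all subtrees of~$u$, with $\delta>\beta$ if $\gamma>\beta+1$. Let $\hat u\geq u$ result from~$u$ by raising all these labels to~$\delta$. If $\delta>\beta$, let $Y$ be a new variable of level~$\delta$. If $\delta=\beta$, we have $K^\delta\cong B$, and we let $Y$ stand for the type~$B$.

For each subtree $z$ of~$\hat u$, we define an admissible type~$D_z$ that covers $L_K(z)$ in the sense of Lemma~\ref{lem:trees} and has weight below~$\Omega_{\delta+1}$. This has been done for leaves. For $z=(\delta,a)$, let $D$ be the sum of the $D_{z'}$ over all children~$z'$ of~$z$. Interpret $X^-$ by the union of the corresponding sets $L_K(z')$ and give it the weight $|D|<\Omega_\gamma$. Apply the induction hypothesis to $A$ and~$a$, and substitute $D$ for $X^-$ in the result. This yields a type $A_z$ with
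\begin{equation}\label{eq:Az}
|A_z|\ll_{P\cup\{|D|\}}|A|.
\end{equation}
By Lemma~\ref{lem:trees}~b), we can take $D_z:=\GG_{\delta,\gamma}(Y;X.A_z)$. If $\gamma=\alpha$ and the $\delta$-polynomial $A_z$ is degenerate, we use the type from Lemma~\ref{lem:linear} instead, with part~a) in case~ii) and part~b) in case~iii).

\emph{Cases i) and ii).} We show $|D_z|\in\HH$ by induction on~$z$. For leaves, this is~\eqref{eq:leaves}. For a node, \eqref{eq:Az} gives $|A_z|\in\HH$ and $|A_z|<|A|$. If Lemma~\ref{lem:linear}~a) was used, the claim follows from~\eqref{eq:E}. Otherwise, $\xi_{D_z}$ lies in~$\HH$ and below~$\xi$, so that Lemma~\ref{lem:hull}~b) applies.

If $\delta=\beta$, we take $U':=D_{\hat u}$. Otherwise, we are in case~i). By $L_K(u)\subseteq L_K(\hat u)$ and Lemma~\ref{lem:trees}~c), we can take
\begin{equation*}
U':=\GG_{\beta,\delta}(K^\nu;Y.D_{\hat u}+D_{\hat u}).
\end{equation*}
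Indeed, we have $\xi_{U'}\in\HH$ and $\xi_{U'}<\Omega_{\delta+1}\leq\Omega_\gamma\leq\xi$, whence $|U'|\in\HH\cap\Omega_{\beta+1}$.

\emph{Case iii).} Here we first rename the labels of~$K$ along the isomorphism $[\beta,\alpha)\cong[\beta+1,\alpha)$. Then we carry out the construction for nodes with some $\delta>\beta+1$. The types $D_y$ and $K^\nu$ are kept in their original form, which is isomorphic to the renamed one. Now Lemma~\ref{lem:trees}~c) shows that $L_K(u)$ is covered by
\begin{equation*}
V:=\GG_{\beta+1,\delta}(K^\nu;Y.D_{\hat u}+D_{\hat u}).
\end{equation*}
Put $b:=\Omega\cdot(1+\|A\|)$ and $\HH':=\HH\cap C_{\beta+1}(b)$. This set includes~$P$ and contains $|A|$ as well as the weights in~\eqref{eq:leaves}. Since $\psi_{\beta+1}(b)\in\HH$, all sets $C_\iota(c)$ in the intersection~$\HH'$ have $c\geq b$. So $\HH'$ contains each normal $\psi_{\delta+1}(b')$ with $b'\in\HH'$ and $b'<b$. Moreover, $b$ is a positive multiple of $\omega^\Omega=\Omega$. By Lemma~\ref{lem:theta}, it follows that $\HH'\cap\Omega$ is closed under all $\vartheta_\iota$ with $\iota>\beta$.

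By~\eqref{eq:Az} and induction on~$z$, these two closure properties give $|D_z|\in\HH'$. This includes the case in which Lemma~\ref{lem:linear}~b) was used. Then we also get $|V|\in\HH'\cap\Omega_{\beta+2}$, and hence $|V|<\psi_{\beta+1}(b)$ by Lemma~\ref{lem:psi}. Finally, let $U':=\GG_{\beta,\beta+1}(\emptyset;W.V)$ for a new variable~$W$. This order is isomorphic to~$V$. The ordinal $\xi_{U'}=\Omega_{\beta+1}\cdot(|V|+1)+\beta+1$ lies in~$\HH$ and below the $\varepsilon$-number $\psi_{\beta+1}(b)\leq\xi$. We conclude $|U'|\in\HH\cap\Omega_{\beta+1}$.
\end{proof}

Induction on weights now yields:

\begin{corollary}\label{cor:weight}
Any admissible type $U$ without free variables is a wpo with $o(U)\leq|U|$.
\end{corollary}

\begin{proposition}\label{prop:upper}
Let $Z$ be a wpo with $o(Z)\leq\lambda$, and let $K:=\GG_{0,\alpha}(Z;X.\NN(Q,X))$. If $u\in K$ has label~$0$ and no subtree of~$u$ is a leaf from~$Z$, then $o(L_K(u))<\Psi_\alpha(\lambda)$.
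\end{proposition}

\begin{proof}
Note that $\|\NN(Q,X)\|=\Xi$. By Corollary~\ref{cor:weight} and Lemma~\ref{lem:psi}, it suffices to cover $L_K(u)$ by a closed admissible type with weight in $C_0(\Lambda)\cap\Omega_1$.

If $\alpha$ is a successor, let $\delta$ be its predecessor. Otherwise, let $0<\delta<\alpha$ bound the labels in~$u$. Define $\hat u$, $Y$, $A_z$, and $D_z$ as in the previous proof, with $P=\emptyset$ and without renaming. In the successor case, we make one change: we replace $\GG_{\delta,\alpha}(Y;X.A_z)$ by the isomorphic type $\GG_{\delta,\alpha}(\emptyset;X.Y+A_z)$, to which Lemma~\ref{lem:linear}~a) is applied if $A_z$ is degenerate. Then all $D_z$ are admissible. The set $L_K(u)$ is covered by $U:=D_{\hat u}$ if $\delta=0$, and by $U:=\GG_{0,\delta}(Z;Y.D_{\hat u}+D_{\hat u})$ otherwise. We have $|U|<\Omega_1$. Using~\eqref{eq:Az}, we check inductively that all $|D_z|$, and then~$|U|$, lie in $C_0(\Lambda)$.

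If $\alpha$ is a limit, the argument for $\HH'$ applies, with $\Lambda$ in place of~$b$ and with all $\iota\geq0$.

Let $\alpha$ be a successor and $\Xi>0$. As $\Xi$ is a multiple of~$\Omega$, we have $\|Y+A_z\|<\Xi$ for nondegenerate~$A_z$. For $\delta>0$, we also have $\xi_U<\Omega\leq\Xi$. Since $\Lambda=\omega^\Xi$, we can apply Lemma~\ref{lem:theta}. Degenerate $A_z$ only require~\eqref{eq:E}.

Let $\alpha$ be a successor and $\Xi=0$. Then $k=2$ and $Q$ has one element, so that all $A_z$ are degenerate. Hence, the $D_z$ are built from $Y$ and constants by sums, products, and~$*$. Their weights lie in~$C_0(0)$, which settles $\delta=0$. For $\delta>0$ we get $\xi_U<\varepsilon_{\Omega_\delta+1}=\Lambda=\omega^\Lambda$, and Lemma~\ref{lem:theta} applies once more.
\end{proof}

\subsection{Lower bounds}

A quasi-embedding $q\to Q$ lifts to trees. So we may assume that $Q$ is the ordinal~$q$. In order to treat the strong gap condition as well, we fix an ordinal~$\tau$ and consider unordered planted trees with edge labels below $\tau+\alpha$. We write $\beta$ for the label $\tau+\beta$ and call the labels below~$\tau$ \emph{negative}. A planted tree is \emph{trivial} if its root label is~$\leq0$ and no vertex with two or more children can be reached without passing an edge with negative label. Here the root edge counts as passed.

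\begin{proposition}\label{prop:lower}
Any quasi-embedding $e$ from $\lambda+1$ into the trivial trees extends to a quasi-embedding from $\Psi_\alpha(\lambda)$ into the planted trees with root label~$\leq0$.
\end{proposition}

We extend $e$ to the set $M:=C_0(\Lambda)\cap\Omega$. If $\alpha=\delta+1>1$ and $\Xi=0$, we use $M:=C_0(\Lambda)\cap\varepsilon_{\Omega_\delta+1}$ instead. Let $\lev(c):=0$ for $c<\Omega_1$, and let $\lev(c):=\beta$ for $\Omega_\beta\leq c<\Omega_{\beta+1}$. Put $\bar\beta:=2\cdot\beta$ if $\alpha$ is a limit and $\bar\beta:=\beta$ otherwise. In the limit case, $\beta<\alpha$ implies $\bar\beta+1<\alpha$. We write $[\beta;s_1,\dots,s_n]_\zeta$ for the planted tree with root label~$\beta$ whose root has the vertex label~$\zeta$ and carries the planted trees~$s_i$. The index $\zeta=0$ is omitted.

An ordinal $\xi<\Xi$ can be written as
\begin{equation*}
\xi=\Omega^k\cdot\zeta+\Omega^{n-1}\cdot c_1+\dots+\Omega\cdot c_{n-1}+c_n\qquad\text{with }c_i<\Omega,
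\end{equation*}
where $n=k$ for finite~$k$ and $n\geq3$ is minimal for $k=\omega$. Let $\xi_i:=c_1\oplus\dots\oplus c_i$ and $\xi_*:=\xi_n$. With $\zeta':=1+\zeta$ for $k=2$ and $\zeta':=\zeta$ for $k\geq3$, we put
\begin{equation*}
f_\beta(\xi):=[\beta;e(\xi_1),\dots,e(\xi_n)]_{\zeta'}.
\end{equation*}

\begin{definition}\label{def:codes}
For $c\in M$ with $c>\lambda$ and $\lev(c)=\beta$, we define the \emph{code} $e(c)$ as follows. In iii) to~v), $c=\psi_\beta(b)$ is normal.
\begin{enumerate}[label=\roman*)]
\item If $c=\Omega_\beta$ with $\beta>0$, then $e(c):=[\bar\beta;e(0),e(0)]$.
\item If $c$ is no $\varepsilon$-number, write $c=y+\omega^z$ with $z\leq y<c$. Here $\omega^z$ is the last summand in the Cantor normal form. If there are other summands, $y$ is their sum, and otherwise $y=z$. We put $e(c):=[\bar\beta;e(y),e(z)]$.
\item Let $\alpha$ be a limit. Write $b=\Omega\cdot z+r$ with $r<\Omega$ and put $\kappa:=\max(\beta,\lev(r))$. Then $e(c):=[\bar\beta;e(r),m]$ with the \emph{marker}
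\begin{equation*}
m:=\begin{cases}[\bar\kappa+1;e(0),e(0)]&\text{if }z=0,\\f_{\bar\kappa+1}(\xi)&\text{if }z=1+\xi.\end{cases}
\end{equation*}
\item Let $\alpha=\delta+1$ and $\Xi>0$. Put $\xi(0):=0$. For $b>0$, write $b=b_0+\Omega^p\cdot r$, where $0<r<\Omega$ and $b_0$ is a multiple of~$\Omega^{p+1}$, and put $\xi(b):=\Omega\cdot p+(\psi_\delta(b_0)\oplus r)$. Then $e(c):=f_\beta(\xi(b))$.
\item Let $\alpha=\delta+1>1$ and $\Xi=0$, so that $\beta<\delta$. Then $e(c):=[\beta;e(\Omega_\delta+b)]$.
\end{enumerate}
\end{definition}

For $\alpha=1$ and $\Xi=0$, the set $M$ contains no $\psi$-values. In iii) and~iv), the argument of~$f$ lies below~$\Xi$ because of $b<\Lambda$. By Lemma~\ref{lem:initial}, the value $\psi_\delta(b_0)$ is normal, and so it lies in~$M$. By~\eqref{eq:E}, all ordinals to which $e$ is applied lie in~$M$. In iii) to~v), the $\psi$-values in their Cantor normal forms have shorter terms than~$c$. Thus, $e(c)$ is defined by recursion on the maximal length of a $\psi$-value in~$E(c)$, with side recursion on~$c$.

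The codes that are inserted during this recursion, and $e(c)$ itself, are the \emph{subcodes} of~$e(c)$. Codes of $\psi$-values are \emph{$\psi$-codes}. A vertex is \emph{active} if it lies in no subcode of a constant~$\leq\lambda$. It is \emph{special} if it was introduced as the root of some $f_\beta(\xi)$.

\begin{lemma}\label{lem:codes}\mbox{}
\begin{enumerate}[label=\alph*)]
\item Embeddings between codes send active vertices to active ones and special vertices to special ones.
\item Let an embedding send the root of $f_\beta(\xi)$ to that of $f_\gamma(\xi')$. If $e(\xi_i)\leq e(\xi'_j)$ always implies $\xi_i\leq\xi'_j$, then $\xi\leq\xi'$ and $\xi_*\leq\xi'_*$.
\item Let $e(\psi_\gamma(d))$ be a proper subcode of $e(\psi_\beta(b))$. If all edges up to and including its root edge have labels~$\geq\bar\beta$, then $d<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Since the codes of constants are trivial, a vertex is active precisely if it lies on a path without negative labels that starts with the root edge and ends in a vertex with at least two children. This property is preserved by embeddings. An active vertex is special precisely if it has a positive label or at least three children. This is preserved as well.

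b) Each $\xi_i$ lies weakly below some $\xi'_j$, which gives $\xi_*\leq\xi'_*$. The vertex label and the number of children cannot decrease. If one of them increases, we have $\xi<\xi'$. Otherwise, the children are matched by a permutation. As both sequences are weakly increasing, we get $\xi_i\leq\xi'_i$ for all~$i$. So the first coefficient in which $\xi$ and $\xi'$ differ is smaller in~$\xi$.

c) We claim that $y\in C_\beta(b)$ holds for all proper subcodes $e(y)$ along the given path. For the first one, this follows from $b\in C_\beta(b)$, where clause~iv) also uses $b_0<b$. Clause~ii) preserves the claim by~\eqref{eq:E}. If we meet $y=\psi_\iota(b')\in C_\beta(b)$, then $\iota\geq\beta$ holds by the assumption on labels. This yields $b'<b$ and $b'\in C_\beta(b)$, and we can continue as in the first step. In particular, we obtain $d<b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
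We show that $e(c)\leq e(c')$ implies $c\leq c'$ for $c,c'\in M$, by induction on the total number of vertices. This suffices, since the elements of level~$0$ form the ordinal $\Psi_\alpha(\lambda)$. For $c\leq\lambda$, the claim is trivial or holds by assumption. Let $c>\lambda$. Then $c'>\lambda$ holds by Lemma~\ref{lem:codes}~a). The root labels give $\lev(c)\leq\lev(c')$. So we may assume that both levels are equal to~$\beta$. If $c$ falls under clause~i), we are done.

Let $c=y+\omega^z$ as in clause~ii). We have $e(y),e(z)\leq e(c)\leq e(c')$, and both trees are smaller than~$e(c')$. The induction hypothesis yields $y,z<c'$, which suffices if $c'$ is an $\varepsilon$-number. Otherwise, $c'=y'+\omega^{z'}$ also falls under clause~ii). If $e(c)$ lies below $e(y')$ or $e(z')$, we apply the induction hypothesis. If not, the root is mapped to the root. In view of $z\leq y$ and $z'\leq y'$, either matching of the children gives $y\leq y'$ and $z\leq z'$, and hence $c\leq c'$.

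Now let $c=\psi_\beta(b)$. In each of the three cases, we will find a subcode $e(\psi_\gamma(d))$ of $e(c')$ with $b\leq d$ such that all edges up to and including its root edge have labels~$\geq\bar\beta$. The outermost $\psi$-code around it then has the form $e(\psi_\beta(b'))$ with $\psi_\beta(b')\leq c'$. Lemma~\ref{lem:codes}~c) gives $d\leq b'$, so that $c\leq c'$ follows. The condition on labels will always hold by the gap condition, because the root edge of the subcode lies on the way to the image of a vertex that is reached in $e(c)$ via labels~$\geq\bar\beta$.

\emph{Clause iv).} The root of $e(c)$ is special. So it is mapped to the root of a subcode $e(\psi_\gamma(d))$. We may assume $b>0$. By Lemma~\ref{lem:codes}~b), we have $\xi(b)\leq\xi(d)$ and
\begin{equation*}
\psi_\delta(b_0)\leq\xi(b)_*\leq\xi(d)_*<\psi_\delta(d),
\end{equation*}
where the last step uses $\xi(d)\in C_\delta(d)$. Thus $b_0<d$. Write $d=d_0+\Omega^{p'}\cdot r'$ as in clause~iv). From $\xi(b)\leq\xi(d)$ we get $p\leq p'$. If $p<p'$, then $d$ is a multiple of~$\Omega^{p+1}$, and $b_0<d$ yields $b<d$. If $p=p'$, then $b_0<d$ yields $b_0\leq d_0$. A strict inequality gives $b<d$. In case of equality, $\xi(b)\leq\xi(d)$ gives $r\leq r'$ and so $b\leq d$.

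\emph{Clause v).} The root edge of $e(\Omega_\delta+b)$ is mapped to a path with labels~$\delta$ that ends in an active vertex. Its first edge is the root edge of a subcode $e(y)$ with $\lev(y)=\delta$. We have $e(\Omega_\delta+b)\leq e(y)$ and hence $\Omega_\delta+b\leq y$. Because of $\beta<\delta$, the subcode $e(y)$ lies inside of a $\psi$-code. If $e(\psi_\gamma(d))$ is the innermost one, then $y\leq\Omega_\delta+d$. This gives $b\leq d$.

\emph{Clause iii).} Let $b=\Omega\cdot z+r$, $\kappa$, and $m$ be as in the definition. The root edge of~$m$ is mapped to a path~$\pi$ with labels~$>\bar\kappa$ that ends in an active vertex. Among the edges that lead to active vertices, those with odd labels are exactly the root edges of markers. No two of them are consecutive.

First, assume that $\pi$ is a single edge with odd label. Then the root of $e(c)$ is mapped to the root of a subcode $e(\psi_\gamma(d))$, say with $d=\Omega\cdot z'+r'$, and the root of~$m$ is mapped to the root of its marker. Lemma~\ref{lem:codes}~a) and~b) yield $z\leq z'$. As infima are preserved, we also have $e(r)\leq e(r')$ and so $r\leq r'$. Thus $b\leq d$.

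Otherwise, $\pi$ contains an edge with even label. The last such edge is the root edge of a subcode $e(y)$ with $\iota:=\lev(y)>\kappa$. Let $e(\psi_\gamma(d))$ be the innermost $\psi$-code around $e(y)$ that has $\gamma<\iota$. It exists because of $\lev(c')<\iota$. All subcodes strictly between the two have level at least~$\iota$. In particular, all edges between them have labels~$\geq\bar\gamma$. Write $d=\Omega\cdot z'+r'$ with $r'<\Omega$.

We claim $z\leq z'$. If $z>0$, then $\pi$ ends in a special vertex. Hence, $y=\psi_\iota(d')$, and $\pi$ ends in the root of the marker of~$e(y)$. Lemma~\ref{lem:codes}~b) and~c) give $\Omega\cdot z\leq d'<d$, as required.

If $z<z'$, we have $b<d$. So let $z=z'$. Then the marker of $e(\psi_\gamma(d))$ does not contain~$e(y)$. For $z=0$, this holds because its subcodes belong to constants. For $z>0$, it has as many vertices as~$m$, while $e(y)$ has more. Therefore, $e(y)$ is a subcode of~$e(r')$. We obtain $\lev(r')\geq\iota>\lev(r)$ and conclude $b<d$.
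\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~b)]
Let $P_\beta\subseteq\Ts_{\alpha,k}(Q)$ consist of the planted trees with root label below~$\beta$. Then $P_1\cong\Tw_{\alpha,k}(Q)$ and $P_\alpha=\Ts_{\alpha,k}(Q)$. We show $o(P_\beta)=\sigma_\beta$ by induction on $\beta\in[1,\alpha]$. Note that $o(P_0)=0\leq\sigma_0$. For $\tau<\alpha$, we apply the previous results with $-\tau+\alpha$ and $\sigma_\tau$ in place of $\alpha$ and~$\lambda$.

For the upper bound, let $u\in P_\beta$ have root label~$\tau$. Raising labels enlarges $L_{P_\beta}(u)$. So we may assume that all labels in~$u$ are at least~$\tau$. In any planted tree, regard the outermost planted subtrees from~$P_\tau$ as leaves, and subtract $\tau$ from the left from the remaining labels. This defines a quasi-embedding
\begin{equation*}
P_\beta\to\GG_{0,-\tau+\alpha}(P_\tau;X.\NN(Q,X)).
\end{equation*}
The image of $u$ has label~$0$ and no leaves from~$P_\tau$. Since $o(P_\tau)\leq\sigma_\tau$, Proposition~\ref{prop:upper} yields $o(L_{P_\beta}(u))<\sigma_{\tau+1}\leq\sigma_\beta$.

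The lower bound is immediate for limits~$\beta$. For $\beta=\tau+1$, Proposition~\ref{prop:lower} reduces it to finding a quasi-embedding from $\sigma_\tau+1$ into the trivial trees. If $\tau>0$, we take a quasi-embedding $\sigma_\tau\to P_\tau$ and send $\sigma_\tau$ to a single vertex with root label~$\tau$. If $\tau=0$, we use paths with root label~$0$. For $\sigma_0=q$, we send $c<\sigma_0$ to the single vertex with label~$c$. Otherwise $\sigma_0=\alpha$, and we send~$c$ to two vertices joined by an edge with label~$c$. In both cases, $\sigma_0$ itself is sent to a path with three vertices.
\end{proof}

\end{document}
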